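\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bP}{\mathbf P}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\p}{\partial}
\newcommand{\ts}{\otimes}

\title[Quasi-positive curvature and rational connectedness]
{Quasi-positive second Chern-Ricci curvature and rational connectedness: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
X.~Yang proved that a compact K\"ahler manifold whose tangent bundle has quasi-positive second Chern-Ricci curvature is projective and rationally connected. We give a short proof which needs no bend-and-break, no duality of cones and no Graber-Harris-Starr theorem. If a projective manifold is not rationally connected, an extremal determinant of jets is a nonzero holomorphic tensor on it. The maximum principle rules this tensor out.
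\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Positivity of the tangent bundle forces a compact K\"ahler manifold to carry many rational curves. This principle goes back to Mori \cite{Mor79} and Siu-Yau \cite{SY80}. Campana \cite{Cam92} and Koll\'ar-Miyaoka-Mori \cite{KMM92b} showed that Fano manifolds are rationally connected. Campana-Demailly-Peternell \cite{CDP15} characterized rational connectedness by the vanishing of twisted holomorphic tensors, and Yang \cite{Yan18} verified their criterion under several curvature conditions.

The condition considered here involves a Hermitian metric $\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$ on a complex manifold $X$ and a second, unrelated, Hermitian metric $h$ on $TX$. Contracting the Chern curvature of $h$ with $\omega$ gives a Hermitian endomorphism $\tr_\omega R^{(TX,h)}$ of $TX$, with components $g^{i\bar j}R_{i\bar j\alpha\bar\beta}$. It is called the second Chern-Ricci curvature, and is written $\Ric^{(2)}(\omega)$ when $h$ is the metric $\omega$ itself. It is \emph{quasi-positive} if it is semi-positive at all points and positive definite at one of them. All manifolds below are connected and of positive dimension. Our purpose is to give a simpler proof of the main theorem of \cite{Yan20}.

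\begin{thm}[Yang]\label{main}
Let $X$ be a compact K\"ahler manifold. Suppose that $\tr_\omega R^{(TX,h)}$ is quasi-positive for some smooth Hermitian metrics $\omega$ on $X$ and $h$ on $TX$. Then $X$ is projective, rationally connected and simply connected.
\end{thm}

\noindent As in \cite{Yan20}, this covers the first Chern-Ricci curvature $\Ric^{(1)}(\omega)=-\sqrt{-1}\p\bar\p\log\det(g_{i\bar j})$ as well, and hence all Fano manifolds.

\begin{cor}[Yang]\label{ricci}
The same conclusions hold for a compact K\"ahler manifold with a Hermitian metric $\omega$ for which $\Ric^{(2)}(\omega)$ or $\Ric^{(1)}(\omega)$ is quasi-positive.
\end{cor}

The proof in \cite{Yan20} integrates a Bochner formula for singular metrics. The shortest earlier route known to us first makes the curvature strictly positive by a conformal change (Li-Zhang-Zhang \cite[Section~1]{LZZ21}; see also Lee-Li \cite{LL20}), and then applies \cite[Corollary~1.5]{Yan18}, which rests on the criterion of \cite{CDP15}. On either route the curvature supplies only a vanishing theorem. The rational curves come from three deep results:
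\begin{enumerate}
\item the theorem of Miyaoka-Mori \cite{MM86}, classically proved by bend-and-break in positive characteristic;
\item the duality between the pseudo-effective cone and the movable cone, due to Boucksom-Demailly-P\u aun-Peternell \cite{BDPP13};
\item the theorem of Graber-Harris-Starr \cite{GHS03} on sections of rationally connected fibrations.
\end{enumerate}
Together they show that a smooth model of the base of the maximal rationally connected (MRC) fibration has pseudo-effective canonical bundle.

We use none of the three. They are replaced by Theorem \ref{nonvanishing}, which constructs a holomorphic tensor directly on any projective manifold that is not rationally connected. The tensor is the determinant of a list of products of Taylor coefficients, chosen to have as many factors as possible. Its properties follow from Taylor's formula, the Nullstellensatz and the divergence of the harmonic series. Singular metrics, Gauduchon metrics and resolution of singularities are not needed either.

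Beyond textbook facts, the proof of Theorem \ref{main} quotes Kodaira's projectivity criterion, the existence of the MRC fibration and, for the last assertion only, the simple connectedness of rationally connected manifolds. The earlier proofs use these too. None of them produces a rational curve from positivity: the MRC fibration of a manifold without rational curves is the identity map.

The closest work in method is that of Guo-Xie \cite{GX26}, who prove (1) in characteristic zero by intersection theory on a weighted jet space over a given curve. We take two ideas from them. The first is that a jet on the affine cone whose high coefficients vanish is an actual polynomial curve. The second is that a harmonic sum, familiar from Green-Griffiths \cite{GG80} and Demailly \cite{Dem11}, outweighs the cost of these coefficients. Guo-Xie still invoke (2) to reach the uniruledness criterion. What is new here is the extremal determinant, which needs no initial curve and detects rational connectedness rather than uniruledness. In a different direction, holomorphic discs have recently given analytic proofs of the existence of the required curves on Fano manifolds \cite{DGX26} and of the uniruledness criterion \cite{LSWZ26}. No result of these papers is used below.

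\section{Jets on the affine cone}\label{jets}

Let $X\subset\PP^N$ be a projective manifold of dimension $n$, cut out by homogeneous polynomials of degree at most $\delta$, where $\delta\geq1$. Let $Y\subset\C^{N+1}\setminus\{0\}$ be the cone over $X$, and put $A=\mathcal O_X(1)$. We regard local sections of $A$ as functions on $Y$ that are homogeneous of degree one. The coordinates $s_0,\dots,s_N$ are global sections. Fix an integer $d\geq1$ and set
\[
k=\delta d .
\]

For $x\in X$, let $J_x$ be the set of $k$-jets of holomorphic germs $\gamma:(\C,0)\to Y$ with $[\gamma(0)]=x$, taken modulo multiplication by nonzero constants. Given a local holomorphic frame $e$ of $A$, we use the representative with $e(\gamma(0))=1$. Let $u$ be a local holomorphic function on $X$. Define functions $w_j$, $D_ju$ and $S_{\mu,j}$ on $J_x$ by the following expansions modulo $t^{k+1}$:
\[
e(\gamma(t))=\sum_{j=0}^k w_jt^j,\qquad
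u([\gamma(t)])=\sum_{j=0}^k (D_ju)\,t^j,\qquad
s_\mu(\gamma(t))=\sum_{j=0}^k S_{\mu,j}\,t^j .
\]
Thus $w_0=1$ and $D_0u=u(x)$.

If $z^1,\dots,z^n$ are local coordinates on $X$, then $(e,z)$ are coordinates on $Y$. Hence the functions $w_j$ and $\xi^i_j=D_jz^i$, for $1\leq j\leq k$ and $1\leq i\leq n$, identify $J_x$ with $\C^{(n+1)k}$. We grade the polynomial ring
\[
\cR_x=\C[w_j,\xi^i_j]
\]
by giving $w_j$ and $\xi^i_j$ the \emph{weight} $j$. For $j\geq1$, Taylor's formula gives
\begin{equation}\label{taylor}
D_ju=\sum_{i=1}^n\frac{\p u}{\p z^i}\,\xi^i_j+(\text{terms of degree at least two in }\xi),
\end{equation}
where each term is a monomial in $\xi$ of weight $j$ times a holomorphic function of $x$. Consequently $S_{\mu,j}=\sum_{p=0}^jD_p(s_\mu/e)\,w_{j-p}$ is also a polynomial of weight $j$. Replacing $e$ by $e'=fe$ leaves $D_ju$ unchanged and gives
\begin{equation}\label{frame}
w'_j=w_j+f^{-1}\sum_{p=1}^{j}(D_pf)\,w_{j-p},\qquad S'_{\mu,j}=f^{-1}S_{\mu,j}.
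\end{equation}
So the graded ring $\cR_x$ does not depend on $(e,z)$, and the polynomials of weight at most $m$ form a holomorphic vector bundle $E_m$ on $X$. The monomials of weight at most $m$ are a local frame of $E_m$. Let $r=r(m)$ be their number. Let $b=b(m)$ be the sum of their degrees in the variables $\xi^i_1,\dots,\xi^i_k$, for one fixed $i$. By symmetry, $b$ is independent of $i$.

\begin{lemma}\label{determinant}
We have $\det E_m\cong K_X^{b}$, and
\[
\lim_{m\to\infty}\frac{b}{mr}=\frac1{(n+1)k+1}\sum_{j=1}^k\frac1j .
\]
\end{lemma}

\begin{proof}
Order the monomials by their degree in $\xi$. By \eqref{taylor} and \eqref{frame}, the transition matrix between the frames given by $(e,z)$ and $(e',z')$ is block triangular. Its block diagonal part is the substitution $w_j\mapsto w_j$, $\xi_j\mapsto G\xi_j$, where $G=\p z'/\p z$. This substitution has determinant $(\det G)^b$ when $G$ is diagonal, hence for all $G$ by conjugation and continuity. This proves the first assertion.

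As $m\to\infty$, the exponent vectors of the monomials, divided by $m$, become equidistributed in the simplex of non-negative vectors of weight at most $1$ in $\R^{(n+1)k}$. So their mean tends to the average of the $(n+1)k+1$ vertices. The coordinate belonging to $\xi^i_j$ is $1/j$ at one vertex and $0$ at the others. Summing over $j$ gives the limit.
\end{proof}

We recall the existence theorem for the MRC fibration (\cite{Cam92,KMM92a}; see \cite[Section~IV.5]{Kol96}). \emph{A projective manifold $X$ has a dense Zariski open subset $X^\circ$ with a smooth proper morphism $\pi:X^\circ\to Z$ onto a smooth variety, such that the fibres are rationally connected, and every rational curve through a very general point of $X$ lies in a fibre.} Here ``very general'' means outside a countable union of proper subvarieties. This theorem enters only in the next lemma, whose truncation step is that of \cite{GX26}.

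\begin{lemma}\label{nilpotent}
Suppose that $X$ is not rationally connected, and let $x\in X$ be very general. Then there are coordinates $z$ centred at $x$ and an integer $M\geq1$ such that $(\xi^n_1)^M,\dots,(\xi^n_k)^M$ lie in the homogeneous ideal
\[
I_x=(S_{\mu,j}:\ 0\leq\mu\leq N,\ d<j\leq k)\subset\cR_x .
\]
\end{lemma}

\begin{proof}
Since $X$ is not rationally connected, $\dim Z\geq1$. Choose $z$ so that $z^n$ is the pull-back of a local coordinate on $Z$. Then $z^n$ vanishes, near $x$, on every rational curve through $x$.

Let $\gamma\in J_x$ be a zero of $I_x$. Its Taylor polynomial $Q(t)\in\C[t]^{N+1}$ of order $k$ has degree at most $d$. If $F$ is one of the equations of $X$, then $F(Q(t))$ is divisible by $t^{k+1}$ and has degree at most $\delta d=k$. So $F(Q(t))=0$. Thus $t\mapsto[Q(t)]$ is either constant or a rational curve in $X$ through $x$. In both cases $z^n([Q(t)])=0$ for small $t$, and therefore $\xi^n_j(\gamma)=0$ for all $j$. The lemma now follows from the Nullstellensatz.
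\end{proof}

\section{Non-vanishing and vanishing theorems for admissible tensors}

This section proves two opposing statements about the following class of tensors.

\begin{defn}
Let $A$ be a holomorphic line bundle on a complex manifold $X$ of dimension $n$, and let $a,b,\ell\geq0$ be integers. We view a section
\[
\sigma\in H^0\bigl(X,\,TX^{\ts a}\ts K_X^{b}\ts A^{\ell}\bigr)
\]
as an $a$-linear form on $T^*X$. It is an \emph{admissible tensor of type $(a,b,\ell)$} if, for every $x\in X$ and every basis $\alpha^1,\dots,\alpha^n$ of $T_x^*X$, we have $\sigma(\alpha^{i_1},\dots,\alpha^{i_a})=0$ whenever some index occurs more than $b$ times among $i_1,\dots,i_a$.
\end{defn}

\noindent For example, a holomorphic $p$-form is an admissible tensor of type $(n-p,1,0)$, through $\Lambda^pT^*X\cong\Lambda^{n-p}TX\ts K_X$. In general, $nb-a$ plays the role of $p$.

\begin{thm}\label{nonvanishing}
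Let $X\subset\PP^N$ be a projective manifold of dimension $n$ which is not rationally connected, and let $A=\mathcal O_X(1)$. For every $C>0$ there is a nonzero admissible tensor whose type satisfies $nb-a>C\ell$.
\end{thm}

\begin{thm}\label{vanishing}
Let $X$ be a compact complex manifold of dimension $n$ with $\tr_\omega R^{(TX,h)}$ quasi-positive, and let $A$ be a holomorphic line bundle on $X$. There is $C>0$ such that every admissible tensor whose type satisfies $nb-a>C\ell$ is zero.
\end{thm}

\begin{proof}[Proof of Theorem \ref{nonvanishing}]
We use the notation of Section \ref{jets}, with $d$ so large that $\sum_{j=1}^k1/j>C(n+2)\delta$. Since $(n+1)k+1\leq(n+2)\delta d$, Lemma \ref{determinant} gives
\begin{equation}\label{gap}
\lim_{m\to\infty}\frac b{mr}>\frac Cd .
\end{equation}
We construct a tensor $\sigma_m$ for every $m\geq1$, and show that it works for large $m$.

\smallskip\noindent\emph{Step 1. An extremal determinant.}
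A \emph{word} is a formal product, possibly empty and possibly with repetitions, of the symbols
\[
w_j\quad(1\leq j\leq k),\qquad D_j(\,\cdot\,)\quad(1\leq j\leq k),\qquad S_{\mu,j}\quad(d<j\leq k),
\]
whose weights $j$ add up to at most $m$. Each factor $D_j(\,\cdot\,)$ has its own \emph{slot}, to be filled with a function. A \emph{system} is a list $\bP=(P_1,\dots,P_r)$ of $r$ words. Let $\ell$ be the total number of its factors $S_{\mu,j}$, and $a$ the total number of its slots. Every factor $S_{\mu,j}$ has weight greater than $d$, so
\begin{equation}\label{ell}
\ell\leq mr/d .
\end{equation}

Take a frame $e$ of $A$ on an open subset of $X$, and fill the slots with holomorphic functions $u_1,\dots,u_a$ on that subset. The words become local sections of $E_m$. By Lemma \ref{determinant},
\[
W_\bP(e;u_1,\dots,u_a)=(P_1\wedge\dots\wedge P_r)\ts e^{\ell}
\]
is a local holomorphic section of $K_X^b\ts A^\ell$. Call $\bP$ \emph{null} if this section is identically zero for all choices of the open subset, the frame and the functions.

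There are finitely many systems. Not all of them are null, because the monomial frame of $E_m$ is obtained by filling a system with coordinate functions. Among the systems that are not null, take those with the largest $\ell$, and among these fix one, $\bP$, with the largest $a$. Thus:
\begin{equation}\label{extremal}
\text{a system with larger $\ell$, or with the same $\ell$ and larger $a$, is null.}
\end{equation}

\smallskip\noindent\emph{Step 2. The determinant is a tensor.}
Replace $e$ by $fe$, and expand $W_\bP$ multilinearly using \eqref{frame}. The factor $f^{-\ell}$ from the $S_{\mu,j}$ cancels the factor $f^\ell$ from $e^\ell$. A correction term $(D_pf)\,w_{j-p}$ has the same weight as $w_j$ and has one more slot. By \eqref{extremal}, these terms contribute nothing. So $W_\bP$ is independent of $e$.

Next expand each $D_ju_\nu$ by \eqref{taylor}. The terms of degree at least two in $\xi$ again preserve the weight and increase the number of slots, so they contribute nothing. Hence
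\[
W_\bP(u_1,\dots,u_a)=\sum_{i_1,\dots,i_a}\frac{\p u_1}{\p z^{i_1}}\cdots\frac{\p u_a}{\p z^{i_a}}\;W_\bP(z^{i_1},\dots,z^{i_a}).
\]
The left side does not involve coordinates. Therefore
\[
\sigma_m(du_1,\dots,du_a)=W_\bP(u_1,\dots,u_a)
\]
defines a nonzero global holomorphic section $\sigma_m$ of $TX^{\ts a}\ts K_X^b\ts A^\ell$.

\smallskip\noindent\emph{Step 3. The tensor is admissible.}
Any basis of $T_x^*X$ has the form $dz^1,\dots,dz^n$ for suitable coordinates. Fill the slots with coordinate functions, and suppose that $z^i$ is used $a_i$ times. Fix $i$. For $\tau\in\C$, let $\Phi_\tau$ be the endomorphism of $(E_m)_x$ that substitutes $\tau\xi^i_j$ for $\xi^i_j$, for all $j$. By the definition of $b$, its determinant is $\tau^b$. So at $x$ we have
\[
\Phi_\tau P_1\wedge\dots\wedge\Phi_\tau P_r=\tau^b\,P_1\wedge\dots\wedge P_r .
\]
On the left, every factor of every word is polynomial in $\tau$, and every slot filled with $z^i$ contributes a factor $\tau$. The left side is thus divisible by $\tau^{a_i}$. If $a_i>b$, this forces $P_1\wedge\dots\wedge P_r=0$ at $x$.

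\smallskip\noindent\emph{Step 4. One index occurs rarely.}
The zero set of each $\sigma_m$ is a proper analytic subset of $X$. By Baire's theorem, there is a point $x$ to which Lemma \ref{nilpotent} applies and at which $\sigma_m(x)\neq0$ for all $m$. Take $z$ and $M$ from that lemma. They do not depend on $m$.

For a given $m$, fill the slots of $\bP$ with coordinate functions so that $W_\bP(x)\neq0$, and let $a_i$ be as in Step 3. We claim that $a_n\leq kMr$. Otherwise, since there are $r$ words and $k$ values of $j$, some word contains $(\xi^n_j)^M$ for some $j$. By Lemma \ref{nilpotent}, this power is a linear combination in $\cR_x$ of products
\[
S_{\mu,j'}\cdot(\text{a monomial in $w$ and $\xi$}),\qquad d<j'\leq k,
\]
each of weight $jM$. Substituting, we write $W_\bP(x)$ as a linear combination of values at $x$ of determinants of systems with $\ell+1$ factors $S$. These systems are null by \eqref{extremal}. This contradicts $W_\bP(x)\neq0$ and proves the claim.

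By Step 3, $a_i\leq b$ for $i<n$. Hence $nb-a\geq b-kMr$, and \eqref{ell} gives
\[
\frac{nb-a-C\ell}{mr}\ \geq\ \frac b{mr}-\frac{kM}m-\frac Cd .
\]
By \eqref{gap}, the right side is positive for large $m$.
\end{proof}

\noindent The second theorem is the classical Bochner argument of Kobayashi-Wu \cite{KW70}, applied after a conformal change (compare \cite{Yan18,LL20,LZZ21}).

\begin{proof}[Proof of Theorem \ref{vanishing}]
Write $\Delta=g^{i\bar j}\p_i\p_{\bar j}$. Choose a non-empty open set $U$ such that $\tr_\omega R^{(TX,h)}$ is positive definite on $\overline U$. Take a Morse function $\psi$ on $X$. After composing it with a diffeomorphism, we may assume that its finitely many critical points lie in $U$. For a large constant $c$, the function $\varphi=\exp(c\psi)$ satisfies
\[
\Delta\varphi=c\,\varphi\,\bigl(\Delta\psi+c\,|\p\psi|_\omega^2\bigr)>0\qquad\text{on }X\setminus U .
\]
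Replacing $h$ by $\exp(-\varepsilon\varphi)h$ adds $\varepsilon(\Delta\varphi)\,\mathrm{Id}$ to $\tr_\omega R^{(TX,h)}$. Taking $\varepsilon>0$ small, we may therefore assume that all eigenvalues of $\tr_\omega R^{(TX,h)}$ are at least $\lambda$, for a constant $\lambda>0$. Fix a smooth metric on $A$, put $\theta=\tr_\omega R^A$, and choose $C>0$ with $\theta\leq C\lambda$ on $X$.

Suppose that $\sigma\neq0$ is admissible of type $(a,b,\ell)$ with $nb-a>C\ell$. Give $V=TX^{\ts a}\ts K_X^b\ts A^\ell$ the induced metric. At a maximum point $x$ of $|\sigma|^2$,
\begin{equation}\label{bochner}
0\geq\Delta|\sigma|^2=|\nabla\sigma|^2-\bigl\langle(\tr_\omega R^V)\sigma,\sigma\bigr\rangle .
\end{equation}
Choose an $h$-orthonormal basis of $T_xX$ that diagonalizes $\tr_\omega R^{(TX,h)}$, with eigenvalues $\lambda_1,\dots,\lambda_n$. The induced basis of $V_x$ diagonalizes $\tr_\omega R^V$. On a basis vector in which each index $i$ occurs $a_i$ times, the eigenvalue is $\ell\theta-\sum_i(b-a_i)\lambda_i$. By admissibility, $\sigma(x)$ involves only basis vectors with all $a_i\leq b$. For these,
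\[
\ell\theta-\sum_{i=1}^n(b-a_i)\lambda_i\ \leq\ \lambda\bigl(C\ell-(nb-a)\bigr)<0 .
\]
Since $\sigma(x)\neq0$, this contradicts \eqref{bochner}.
\end{proof}

\section{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{vanishing}, with $A$ trivial, to tensors of type $(n-p,1,0)$. It shows that $X$ has no nonzero holomorphic $p$-form for $p\geq1$. A compact K\"ahler manifold without nonzero holomorphic $2$-forms is projective \cite{Kod54}. Embed $X$ in $\PP^N$, and let $C$ be the constant of Theorem \ref{vanishing} for $A=\mathcal O_X(1)$. If $X$ were not rationally connected, Theorem \ref{nonvanishing} would give a nonzero admissible tensor with $nb-a>C\ell$, which is impossible. So $X$ is rationally connected. Finally, every rationally connected complex projective manifold is simply connected \cite[Corollary~4.18]{Deb01}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ricci}]
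This deduction is the one in \cite{Yan20}. If $\Ric^{(2)}(\omega)$ is quasi-positive, apply Theorem \ref{main} with $h=\omega$. If $\Ric^{(1)}(\omega)$ is quasi-positive, Yau's theorem \cite{Yau78} gives a K\"ahler metric $\omega_0$ whose volume form is a constant multiple of $\omega^n$. Then $\Ric^{(2)}(\omega_0)=\Ric^{(1)}(\omega_0)=\Ric^{(1)}(\omega)$, and the first case applies to $\omega_0$.
\end{proof}

\end{document}
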